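\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\V}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\I}{\mathbf{1}}

\begin{document}

\title{Optimal rates of normal approximation for the numbers of components in the random connection model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We consider the random connection model over a stationary Poisson process and count its components in an observation window $W$. For the number of components of a given order, and for the total number of components, we show that the Kolmogorov and Wasserstein distances to the normal distribution are of exact order $\lambda_d(W)^{-1/2}$. We also prove local limit theorems with an error of order $\lambda_d(W)^{-1}$. These results hold for every integrable connection function, every Borel window and every intensity, including the critical one. The main ingredient is an inequality for Bernoulli bond percolation on an arbitrary finite graph: the sum, over all pairs of clusters, of the squared number of edges between them has an expectation that is at most linear in the number of edges.
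\end{abstract}

\noindent\textbf{Key words:} Random connection model, component count, Berry--Esseen bound, local limit theorem, Poisson process, critical percolation, random geometric graph

\noindent\textbf{MSC 2020 subject classifications:} 60D05, 60F05, 60K35, 05C80, 60G55

\section{Introduction}\label{secintro}

The numbers of components are among the most basic statistics of a random graph. In a spatial graph their behaviour is tied to percolation, since it may be decided far away from two neighbouring vertices whether they lie in the same component. Central limit theorems are nevertheless known to hold across the phase transition; see \cite{Zhang} for bond percolation and \cite{Penrose03} for random geometric graphs. This paper shows that the speed of convergence is not affected by the phase transition either.

We work with the \emph{random connection model} (RCM) of \cite{Penrose91}; see also \cite{MeesterRoy}. Let $\eta$ be a stationary Poisson process on $\R^d$ with intensity $\beta>0$, and let $\varphi\colon\R^d\to[0,1]$ be a measurable even function with
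\begin{equation}\label{eint}
0<m_\varphi:=\int\varphi(x)\,dx<\infty.
\end{equation}
The graph $\Gamma(\eta)$ arises by joining distinct points $x,y\in\eta$ with probability $\varphi(x-y)$, independently for all pairs. If $\varphi$ is the indicator function of a ball, this is the random geometric graph. Condition \eqref{eint} only excludes the cases in which all degrees are zero or all degrees are infinite.

For a Borel set $W\subset\R^d$ and $k\in\N$, let $\eta_k(W)$ be the number of components with $k$ vertices whose lexicographic minimum lies in $W$. Let $\bar\eta(W)$ be the number of components that are contained in $W$. We write $\lambda_d$ for Lebesgue measure, $N$ for a standard normal random variable and $\widehat F:=(F-\BE F)/\sqrt{\V F}$. The Kolmogorov and Wasserstein distances are
$$
d_K(X,N):=\sup_{z\in\R}|\BP(X\le z)-\BP(N\le z)|,\qquad d_1(X,N):=\sup_h|\BE h(X)-\BE h(N)|,
$$
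where $h$ runs through the $1$-Lipschitz functions.

\begin{theorem}\label{t1}
Assume \eqref{eint} and let $k\in\N$. There are $c,K\in(0,\infty)$, depending only on $k$ and $\beta m_\varphi$, such that for every Borel set $W$ with $n:=\beta\lambda_d(W)\in[1,\infty)$ the random variable $F=\eta_k(W)$ satisfies
\begin{equation}\label{emain}
\frac{c}{\sqrt n}\le d_K(\widehat F,N)\le\frac{K}{\sqrt n}\qquad\text{and}\qquad\frac{c}{\sqrt n}\le d_1(\widehat F,N)\le\frac{K}{\sqrt n}.
\end{equation}
\end{theorem}

The closest earlier work is that of Last, Nestmann and Schulte \cite{LNS}. Extending \cite{BrugMeester}, they prove the central limit theorem for $\eta_k(W)$ under \eqref{eint}, for convex windows whose inradius tends to infinity. They obtain the upper bounds in \eqref{emain} for such windows if $\varphi(x)\le\tilde\varphi(|x|)$ for a decreasing function $\tilde\varphi$ with $\int\tilde\varphi(|x|)^{1/3}dx<\infty$. For $\varphi(x)=\min\{1,|x|^{-\alpha}\}$ this requires $\alpha>3d$, while Theorem \ref{t1} covers the whole range $\alpha>d$.

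Our main result concerns the total number of components.

\begin{theorem}\label{t2}
Assume \eqref{eint}. There are $c,K\in(0,\infty)$, depending only on $\beta m_\varphi$, such that \eqref{emain} holds with $F=\bar\eta(W)$ for every Borel set $W$ with $n:=\beta\lambda_d(W)\in[1,\infty)$.
\end{theorem}

Here \cite[Theorem 1.3]{LNS} gives a central limit theorem without a rate, and a general qualitative theory for the RCM is developed in \cite{CanTrinh}. For random geometric graphs, Lachi\`eze-Rey, Peccati and Yang \cite{LPY} obtain a rate from two-arm estimates, building on \cite{ChatterjeeSen}. Their two-scale method does not reach the order $n^{-1/2}$. To our knowledge, Theorem \ref{t2} is new even for random geometric graphs. It makes no assumption on the percolation behaviour of the model, and its constants do not depend on the dimension.

The same proof gives an approximation of the individual probabilities.

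\begin{theorem}\label{t3}
In the situations of Theorems \ref{t1} and \ref{t2}, and with $\sigma^2:=\V F$,
\begin{equation}\label{elocal}
\sup_{j\in\Z}\bigg|\BP(F=j)-\frac{1}{\sqrt{2\pi}\,\sigma}\exp\bigg(-\frac{(j-\BE F)^2}{2\sigma^2}\bigg)\bigg|\le\frac Kn .
\end{equation}
\end{theorem}

Local limit theorems without a rate for percolation and random geometric graphs are due to Penrose and Peres \cite{PenrosePeres}.

We derive all three theorems from one result for RCMs on general spaces with bounded expected degrees, Theorem \ref{tgeneral}. The bounds in \cite{LNS} descend from the second order Poincar\'e inequalities of \cite{LPS} and involve roots of moments of the second order difference operator $\Delta^2_{x,y}F$. We apply a covariance identity twice to the characteristic function, in the manner of Tikhomirov \cite{Tikhomirov}, so that only a weighted version of $\iint\BE|\Delta^2_{x,y}F|\,dx\,dy$ appears. As in \cite{PenrosePeres}, the necessary smoothing comes from small components, which supply a sum of conditionally independent random variables.

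For $\eta_k(W)$ this integral is easily seen to be of order $n$. For $\bar\eta(W)$ it measures how often two added points join the same two components, and it is closely related to the second derivative of the cluster density. Continuity of the first derivative is a theorem of Aizenman, Kesten and Newman \cite{AKN}, which was extended to the RCM in \cite{ChebuninLast}. We bound the integral by means of a new inequality for bond percolation on arbitrary finite graphs, Theorem \ref{tcontact}. Its proof combines the fluctuation argument of \cite{AKN,GGR}, and a ghost field as in \cite{Hutchcroft}, with the fact that minimum cuts of odd size do not cross \cite{DKL}.

Section \ref{secpre} introduces the general model and collects moment and covariance formulas. Section \ref{secperc} contains the percolation inequality and can be read on its own. In Section \ref{secdiff} we use it to bound the second order difference operator. The general normal approximation result is proved in Section \ref{secnormal} and applied to the stationary model in Section \ref{secstat}.

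\section{Preliminaries}\label{secpre}

Let $\bX$ be a Borel space with a diffuse $\sigma$-finite measure $\lambda$, and let $\eta$ be a Poisson process with intensity measure $\lambda$. Let $\varphi\colon\bX^2\to[0,1]$ be measurable and symmetric, and suppose that for some $M<\infty$
\begin{equation}\label{edeg}
\int\varphi(x,y)\,\lambda(dy)\le M,\quad x\in\bX.
\end{equation}
For a simple point process $\chi$, the RCM $\Gamma(\chi)$ is obtained by joining distinct $x,y\in\chi$ independently with probability $\varphi(x,y)$. When several point sets occur together, the edges are drawn once on their union, and each $\Gamma(\chi)$ is an induced subgraph. We abbreviate $\chi\cup\{x\}$ by $\chi+x$. The Mecke equation (see \cite[Theorem 4.4]{LastPenrose} and \cite[Section 4]{LNS}) states that, for measurable $f\ge0$,
$$
\BE\sideset{}{^{\ne}}\sum_{(x_1,\ldots,x_q)\in\eta^q}f(x_1,\ldots,x_q,\Gamma(\eta))
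=\int\BE f(x_1,\ldots,x_q,\Gamma(\eta+x_1+\cdots+x_q))\,\lambda^q(d(x_1,\ldots,x_q)).
$$

Fix $k\in\N$ and a measurable $W\subset\bX$ with $n:=\lambda(W)\in[1,\infty)$. We identify a component with its vertex set where this is convenient. A measurable function $\gamma$ of finite connected graphs $S$ with vertices in $\bX$ is called \emph{admissible} if $|\gamma|\le1$ and
$$
\gamma(S)=a\I\{S\subset W\}+\gamma_0(S),
$$
where $|a|\le1$, and $\gamma_0(S)=0$ unless $S$ meets $W$ and has at most $k$ vertices. For such a function we define
$$
F(\chi):=\sum_{S}\gamma(S),\qquad F:=F(\eta),
$$
where $S$ runs through the finite components of $\Gamma(\chi)$. Note that $|F|\le\eta(W)$. For any function $f(\chi)$ of the graph $\Gamma(\chi)$, the difference operators are
$$
\Delta_xf(\chi):=f(\chi+x)-f(\chi),\qquad \Delta^2_{x,y}f(\chi):=\Delta_xf(\chi+y)-\Delta_xf(\chi).
$$

In the rest of this section and in Section \ref{secdiff} we assume that $\lambda(\bX)<\infty$. There $K$ denotes a finite constant that may change from line to line. It depends only on $M$, $k$ and the integer parameters in the statement at hand, and in particular not on $\lambda(\bX)$.

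We shall couple several copies of $\eta$. Let $\zeta$ be a Poisson process with intensity measure $4\lambda$ whose points carry i.i.d.\ labels from a finite set, independent of $\Gamma(\zeta)$. A \emph{quarter} of $\zeta$ consists of the points whose labels belong to a fixed set of probability $1/4$. Every quarter is distributed like $\eta$, and we take $\eta$ to be a quarter. For a vertex $x$ put
$$
w_x:=(1+\deg x)\I\{\dist(x,W)\le k\}.
$$
The degree and the graph distance are taken in the RCM on $\zeta$ together with all added points under consideration. Adding $x$ creates one component and destroys at most $\deg x$ components, and all of these have $\gamma=0$ if $\dist(x,W)>k$. Hence
\begin{equation}\label{efirst}
|\Delta_xF(\chi)|\le w_x
\end{equation}
whenever $\chi$ consists of points of $\zeta$ and other added points.

\begin{lemma}\label{lwalk}
Let $p,q,r,s\in\N$.
\begin{itemize}
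\item[(a)] The number $P_r$ of walks in $\Gamma(\zeta)$ that start in $W$ and have length at most $r$ satisfies $\BE P_r^q\le Kn^q$.
\item[(b)] The random variable $T_{q,s}:=\int\BE[(w_{x_1}\cdots w_{x_q})^s\mid\Gamma(\zeta)]\,\lambda^q(d(x_1,\ldots,x_q))$ satisfies $\BE T_{q,s}^p\le Kn^{pq}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Classify the $q$-tuples of walks by their lengths and by the coincidences among their vertices. There are finitely many classes. In each class, the union of the walks has a spanning forest with at most $q$ trees, each rooted at the starting point of a walk. Apply the Mecke equation, keep only the edges of this forest, and integrate from the leaves to the roots. Each root contributes a factor $4n$ and every other vertex a factor of at most $4M$.

(b) The edges at different added points are conditionally independent given $\Gamma(\zeta)$, and further points can only increase $w_x$. Therefore $T_{q,s}^p\le T_{pq,s}$, and the Mecke equation gives $\BE T_{pq,s}\le\BE(\sum_{x\in\zeta}w_x^s)^{pq}$. If $\dist(x,W)\le k$, we can follow a shortest path from $W$ to $x$ and then make at most $s$ excursions to a neighbour and back. This yields at least $1+(\deg x)^s$ walks ending in $x$. Thus $\sum_{x\in\zeta}w_x^s\le2^sP_{k+2s}$, and (a) applies.
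\end{proof}

The next lemma is a version for the RCM of a standard covariance identity; compare \cite[Chapter 20]{LastPenrose}. For $u\in[0,1]$ let $\eta_u$ be coupled with $\eta$ so that $\eta\cap\eta_u$, $\eta\setminus\eta_u$ and $\eta_u\setminus\eta$ are independent Poisson processes with intensity measures $u\lambda$, $(1-u)\lambda$ and $(1-u)\lambda$. Both processes can be realized as quarters of $\zeta$. Covariances of complex random variables are taken without conjugation.

\begin{lemma}\label{lcov}
Let $f_1,f_2$ be complex measurable functions of finite graphs with vertices in $\bX$, bounded by a polynomial in the number of vertices. Then
$$
\Cov(f_1(\eta),f_2(\eta))=\int_0^1\!\int\BE[\Delta_xf_1(\eta)\,\Delta_xf_2(\eta_u)]\,\lambda(dx)\,du .
$$
\end{lemma}

\begin{proof}
The covariance is $\Phi(1)-\Phi(0)$, where $\Phi(u):=\BE f_1(\eta)f_2(\eta_u)$. After conditioning on the numbers of points, $\Phi$ is an exponential times an everywhere convergent power series in the three intensity parameters. Its derivative with respect to one parameter is the $\lambda$-integral of the expected effect of adding a point to the corresponding process (see \cite[Chapter 19]{LastPenrose}). Writing $f_1=f_1(\eta)$ and $f_2=f_2(\eta_u)$, we obtain
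$$
\Phi'(u)=\int\BE\big[\big((f_1+\Delta_xf_1)(f_2+\Delta_xf_2)-f_1f_2\big)-(\Delta_xf_1)f_2-f_1\Delta_xf_2\big]\,\lambda(dx).
$$
The expression in square brackets equals $\Delta_xf_1\,\Delta_xf_2$.
\end{proof}

\begin{lemma}\label{lmom}
For every $q\in\N$ we have $\BE(F-\BE F)^{2q}\le Kn^q$.
\end{lemma}

\begin{proof}
Put $\bar F:=F-\BE F$ and $\mu:=\BE\bar F^{2q}<\infty$. By \eqref{efirst} and the mean value theorem, $|\Delta_x(\bar F^{2q-1})|\le K(w_x\bar F^{2q-2}+w_x^{2q-1})$. Lemma \ref{lcov}, H\"older's inequality and Lemma \ref{lwalk} give
$$
\mu=\Cov(\bar F^{2q-1},F)\le K\BE\big[T_{1,2}\bar F^{2q-2}+T_{1,2q}\big]\le Kn\mu^{1-1/q}+Kn.
$$
Since $n\ge1$, this implies $\mu\le Kn^q$.
\end{proof}

\section{An inequality for bond percolation}\label{secperc}

In this section $G=(V,E)$ is a finite graph, with loops and multiple edges allowed, and $K$ denotes universal constants. Each edge is open or closed with probability $1/2$, independently of the others. The \emph{clusters} are the components of the open subgraph. The \emph{volume} $v(C)$ of a cluster $C$ is the sum of the degrees in $G$ of its vertices, so that $\sum_Cv(C)=2|E|$. For distinct clusters $C$ and $D$ let $b(C,D)$ be the number of edges of $G$ between them, and put
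$$
b^+(C):=\sum_{D\ne C:\ v(D)\ge v(C)}b(C,D).
$$

\begin{theorem}\label{tcontact}
For every finite graph, $\BE\sum_Cb^+(C)^2\le K|E|$. In particular,
\begin{equation}\label{econtact}
\BE\sum_{C\ne D}b(C,D)^2\le K|E|.
\end{equation}
\end{theorem}

There are at most $2|E|/s$ clusters of volume at least $s$. By the Cauchy--Schwarz inequality, Theorem \ref{tcontact} therefore bounds the expected number of edges between two such clusters by $K|E|/\sqrt s$. This is an averaged form of the two-arm estimates of \cite{AKN,Hutchcroft}. The additional content of Theorem \ref{tcontact} is that the contributions of all scales $s$ can be summed without any loss.

We deduce the theorem from a rooted inequality with an exponent larger than two.

\begin{proposition}\label{proot}
Let $o\in V$, let $D$ be the cluster of $o$, and put $b(C):=b(C,D)$. Then
$$
\BE\sum_{C\ne D}b(C)^{5/2}\le K\bigg(|E|+\BE\sum_{C\ne D}v(C)^{5/4}\bigg).
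$$
\end{proposition}

Its proof needs two deterministic lemmas. Let $H$ be a finite connected graph. A \emph{cut} is the set $\partial U$ of edges with exactly one endpoint in a vertex set $U$, and a \emph{bond} is a minimal non-empty cut. A cut is a bond if and only if its removal leaves exactly two components. The symmetric difference of two cuts is a cut, and every cut is a disjoint union of bonds. A \emph{bridge} is an edge that forms a bond by itself.

Two edges are \emph{in series} if together they form a bond. By the facts just listed, being equal or in series is an equivalence relation on the edges that are not bridges. We call its classes \emph{series classes}, and write $\ell(e)$ for the size of the class of $e$. The edges in series with $e$ are the bridges of $H-e$ that separate the endpoints of $e$. Consequently, removing a class of size $\ell\ge2$ leaves $\ell$ components, and the class joins these in a cycle. We put
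$$
Y(H):=\sum_{\text{series classes }\Sigma}|\Sigma|^{5/2}.
$$

\begin{lemma}\label{lcuts}
Write each bond of $H$ with three edges as $\{e,f,g\}$, where $\ell(e)\le\ell(f)\le\ell(g)$. Then
$$
\sum_{\{e,f,g\}}\frac{\ell(f)^{1/2}}{\ell(g)}\le2Y(H).
$$
\end{lemma}

\begin{proof}
The edges of such a bond belong to three different classes. Replacing one of them by another edge of its class gives a cut with three edges and no bridge, which is again a bond. Choose a representative in every class. A bond $\{e,f,g\}$ of representatives then stands for $\ell(e)\ell(f)\ell(g)$ bonds, whose total contribution to the sum is $\ell(e)\ell(f)^{3/2}\le\ell(f)^{5/2}$.

Let $H'$ be obtained by contracting all edges except the representatives. Its cuts are the cuts of $H$ that consist of representatives, so every non-empty cut of $H'$ has at least three edges. Fix a vertex of $H'$, and let $\mathcal U$ be the family of vertex sets $U$ of $H'$ that avoid this vertex and satisfy $|\partial U|=3$. These sets correspond bijectively to the bonds of three representatives.

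Any two members $U,U'$ of $\mathcal U$ are nested or disjoint. Otherwise the inequalities
$$
|\partial(U\cap U')|+|\partial(U\cup U')|\le6,\qquad|\partial(U\setminus U')|+|\partial(U'\setminus U)|\le6
$$
would force $|\partial(U\cap U')|=|\partial(U\setminus U')|=3$, and then $|\partial U|$ would be even. Moreover, $|\partial U\cap\partial U'|\le1$ for $U\ne U'$, because the symmetric difference of the two boundaries is a non-empty cut.

Say that $U\in\mathcal U$ \emph{owns} an edge of $\partial U$ if this edge is not in the boundary of any member of $\mathcal U$ that strictly contains $U$. An edge of $\partial U$ not owned by $U$ lies in the boundary of the smallest such member. Hence $U$ owns at least two of its three boundary edges $e,f,g$, and thus one whose class has size at least $\ell(f)$. The members of $\mathcal U$ containing a given vertex form a chain, so each edge has at most two owners, one for each endpoint. Summing $\ell(f)^{5/2}$ over $\mathcal U$ therefore gives at most $2Y(H)$.
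\end{proof}

\begin{lemma}\label{lmetric}
Let $(A,\rho)$ be a metric space with $b$ points in which distinct points have distance at least one. For distinct $e,f,g\in A$ let $\rho_{\min}$ and $\rho_{\max}$ be the smallest and the largest of the three distances between them. Then
$$
b^{5/2}\le K\bigg(b+\sum_{e,f\in A}\rho(e,f)^{1/2}+\sideset{}{^{\ne}}\sum_{e,f,g\in A}\frac{\rho_{\min}^{1/2}}{\rho_{\max}}\bigg).
$$
\end{lemma}

\begin{proof}
We may assume $b\ge16$. For $j\ge0$ let $r_j:=2^{-12j}b$, and let $m_j$ be the largest number of points in a closed ball of radius $r_j$. If $m_0<b/2$, the first sum is at least $b^{5/2}/2$.

Suppose that $m_0\ge b/2$, and let $j_0$ be the first index with $r_{j_0}<1$. Then $4^{j_0}\le4b^{1/6}$, and so $m_{j_0}=1<b^{5/6}/8\le4^{-j_0}b/2$. Hence there is a $j<j_0$ with
$$
m_j\ge4^{-j}b/2\qquad\text{and}\qquad m_{j+1}<4^{-j-1}b/2\le m_j/4.
$$
A ball of radius $r_j$ with $m_j$ points contains at least $m_j(m_j-m_{j+1})(m_j-2m_{j+1})\ge\frac38m_j^3$ ordered triples whose distances all exceed $r_{j+1}$. The second sum is thus at least
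$$
\frac38\,m_j^3\,\frac{r_{j+1}^{1/2}}{2r_j}\ge\frac38\cdot\frac{b^3}{8\cdot64^{j}}\cdot\frac{64^j}{2^7b^{1/2}}=3\cdot2^{-13}b^{5/2}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{proot}]
We regard clusters as graphs formed by their open edges. For $C\ne D$ let $A(C)$ be the set of the $b(C)$ edges between $C$ and $D$, all of which are closed. For $e,f\in A(C)$ let $\rho_C(e,f)$ be the number of bridges of $C$ that separate the endpoints of $e$ and $f$ in $C$, and define $\rho_D(e,f)$ in the same way. Then
$$
\rho(e,f):=2\,\I\{e\ne f\}+\rho_C(e,f)+\rho_D(e,f)
$$
is a metric on $A(C)$. We compare the finite quantities
$$
X:=\BE\sum_{C\ne D}b(C)^{5/2},\qquad Y:=\BE Y(D),\qquad Z:=\BE\sum_{C\ne D}\ \sum_{e,f\in A(C)}\rho_C(e,f)^{1/2}.
$$
If a non-empty subset of $A(C)$ is opened, it becomes a bond of the new cluster of $o$. Conversely, closing a bond of the cluster of $o$ splits off exactly one cluster. These operations are inverse to each other, and all configurations have the same probability. We use this correspondence in the first two steps.

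\emph{Step 1: $X\le K(|E|+Y)$.} After two edges $e,f\in A(C)$ are opened, they belong to a series class of size $\rho(e,f)$. A class of size $\ell$ contains $\ell(\ell-1)$ ordered pairs of distinct edges. Hence
$$
\BE\sum_{C\ne D}\ \sum_{e,f\in A(C)}\rho(e,f)^{1/2}\le Y.
$$
Now open three edges $e,f,g\in A(C)$. The edges in series with $e$ are then the bridges of $C$ or $D$ that separate the endpoint of $e$ from the endpoints of both $f$ and $g$. A bridge counted in $\rho(e,f)$ has the endpoint of $g$ on exactly one of its sides. It follows that $\rho(e,f)=\ell(e)+\ell(f)$, and similarly for the other two pairs. If $\ell(e)\le\ell(f)\le\ell(g)$, then $\rho_{\min}\le2\ell(f)$ and $\rho_{\max}\ge\ell(g)$. Lemma \ref{lcuts} now gives
$$
\BE\sum_{C\ne D}\ \sideset{}{^{\ne}}\sum_{e,f,g\in A(C)}\frac{\rho_{\min}^{1/2}}{\rho_{\max}}\le12\sqrt2\,Y.
$$
Since $\sum_{C\ne D}b(C)\le|E|$, the claim follows from Lemma \ref{lmetric}.

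\emph{Step 2: $Y\le K(|E|+Z)$.} Consider a series class of $D$ of size $\ell\ge2$. Number its edges $e_1,\ldots,e_\ell$ along the cycle that they form, starting from the part of $D$ that contains $o$. Closing $e_i$ and $e_j$, $i<j$, splits off a cluster $C$ with $\rho_C(e_i,e_j)\ge j-i-1$. For every $\ell\ge1$,
$$
\ell^{5/2}\le K\Big(\ell+\sum_{1\le i<j\le\ell}(j-i-1)^{1/2}\Big).
$$
Summing over the classes and taking expectations proves the claim.

\emph{Step 3: a bound for $Z$.} Condition on $D$, and let $G'$ be the graph obtained from $G$ by deleting the vertices of $D$. The edges of $G'$ are still independent and open with probability $1/2$, and $b$ is now a fixed additive function of vertex sets of $G'$. For a cluster $C$ of $G'$, let $h(C)$ be the number of open edges minus the number of closed edges among the edges of $G'$ that touch $C$.

Let the edges of $G'$ be open with probability $p$ for the moment. We differentiate the expectation of $\sum_Cb(C)^{3/2}$ at $p=1/2$ in two ways. A connected subgraph $C$ with $i$ edges, touched by $j$ further edges, is a cluster with probability $p^i(1-p)^j$. So the derivative is $2\BE\sum_Cb(C)^{3/2}h(C)$. By Russo's formula it is also twice the expected sum, over all open edges, of the decrease in $\sum_Cb(C)^{3/2}$ caused by closing the edge. Only bridges of clusters with $b(C)\ge1$ contribute. If a bridge splits $b=b(C)$ into $b_1+b_2$, the decrease is
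$$
b_1\big(\sqrt b-\sqrt{b_1}\big)+b_2\big(\sqrt b-\sqrt{b_2}\big)\ge b_1b_2/\sqrt b .
$$
The sum of $b_1b_2$ over the bridges of $C$ is $\frac12\sum_{e,f\in A(C)}\rho_C(e,f)$. Averaging over $D$, we obtain
$$
\BE\sum_{C\ne D}\ \sum_{e,f\in A(C)}\frac{\rho_C(e,f)}{b(C)^{1/2}}\le2\BE\sum_{C\ne D}b(C)^{3/2}|h(C)|.
$$
For $\varepsilon>0$ we have $\rho_C^{1/2}\le\varepsilon b^{1/2}+\varepsilon^{-1}\rho_Cb^{-1/2}$ and $b^{3/2}|h|\le\varepsilon^2b^{5/2}+\varepsilon^{-3}|h|^{5/2}$. Therefore
\begin{equation}\label{eZ}
Z\le3\varepsilon X+2\varepsilon^{-4}\,\BE\sum_{C\ne D}|h(C)|^{5/2}.
\end{equation}

\emph{Step 4: the fluctuations of $h$.} Condition on $D$ again, and let $x$ be a vertex of $G'$ with positive degree in $G$. Explore its cluster $C_x$ by revealing, one at a time, the edges of $G'$ that touch the part found so far. This represents $h(C_x)$ as the position $S_\tau$ of a simple symmetric random walk at a stopping time $\tau\le v:=v(C_x)$. If $2^{j-1}<v\le2^j$, then $S_\tau=S_{\tau\wedge2^j}$. Burkholder's inequality \cite{Burkholder} states in this case that $\BE|S_{\tau'}|^{5/2}\le K\BE(\tau')^{5/4}$ for bounded stopping times $\tau'$. Hence
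$$
\BE\frac{|h(C_x)|^{5/2}}{v}\le\sum_{j\ge0}2^{1-j}\BE|S_{\tau\wedge2^j}|^{5/2}\le K\BE\sum_{j\ge0}2^{-j}(v\wedge2^j)^{5/4}\le K\BE v^{1/4}.
$$
Multiply by the degree of $x$ in $G$, sum over $x$ and average over $D$. Clusters of volume zero have $h=0$, so this gives
\begin{equation}\label{eh}
\BE\sum_{C\ne D}|h(C)|^{5/2}\le K\BE\sum_{C\ne D}v(C)^{5/4}.
\end{equation}

Steps 1 and 2 show that $X\le K_0(|E|+Z)$ with a universal constant $K_0$. The proposition follows from \eqref{eZ} with $\varepsilon=1/(6K_0)$ and from \eqref{eh}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tcontact}]
Let $s\in\{1,2,4,\ldots\}$. Mark each vertex $x$ with probability $1-e^{-\deg(x)/s}$, independently of everything else, and call a cluster marked if it contains a marked vertex. Identify all marked vertices with a new vertex $o$, keeping all edges. In the new graph, the clusters not containing $o$ are the unmarked clusters $C$ of $G$. Their volumes are unchanged, and $b(C)$ is the number of edges from $C$ to marked clusters. Applying Proposition \ref{proot} conditionally on the marks, we get
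$$
\BE\sum_{C\text{ unmarked}}b(C)^{5/2}\le K\bigg(|E|+\BE\sum_Cv(C)^{5/4}e^{-v(C)/s}\bigg).
$$
Now condition on the open edges, and let $s\le v(C)<2s$. Then $C$ is unmarked with probability at least $e^{-2}$. Independently of this, each other cluster of volume at least $v(C)$ is marked with probability at least $1/2$. By Jensen's inequality, the conditional expectation of $\I\{C\text{ unmarked}\}b(C)^{5/2}$ is at least $e^{-2}(b^+(C)/2)^{5/2}$. Together with $z^2\le s+s^{-1/4}z^{5/2}$ for $z\ge0$, this yields
$$
\BE\sum_{s\le v(C)<2s}b^+(C)^2\le\BE\sum_{s\le v(C)<2s}v(C)+Ks^{-1/4}|E|+K\BE\sum_Cv(C)\Big(\frac{v(C)}{s}\Big)^{1/4}e^{-v(C)/s}.
$$
We sum over $s\in\{1,2,4,\ldots\}$. The series $\sum_s(v/s)^{1/4}e^{-v/s}$ is bounded uniformly in $v\ge0$, and $\sum_Cv(C)=2|E|$. This proves the first assertion. The second follows from $\sum_{C\ne D}b(C,D)^2\le2\sum_Cb^+(C)^2$.
\end{proof}

\section{Second order difference operators}\label{secdiff}

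We return to the setting of Section \ref{secpre}, with $\lambda(\bX)<\infty$. For $x,y\in\bX$ let
$$
L_{x,y}:=1+\deg x+\deg y,
$$
where the degrees are those in $\Gamma(\zeta+x+y)$.

\begin{theorem}\label{tsecond}
For every admissible $\gamma$, every quarter $\eta$ of $\zeta$ and every $q\in\N$,
$$
\int\BE\big[|\Delta^2_{x,y}F(\eta)|\,L_{x,y}^q\big]\,\lambda^2(d(x,y))\le Kn.
$$
\end{theorem}

To prove this, we let suitable points of degree two act as the edges of a bond percolation model. For a finite set $\chi$ let $\Gamma^o(\chi)$ be the graph $\Gamma(\chi)$ with an extra vertex $o$, joined to all points of $\chi\setminus W$. For $H\in\{\Gamma,\Gamma^o\}$ let $A^H_{x,y}$ be the event that $x$ and $y$ are not adjacent and lie on an induced cycle of $H(\eta+x+y)$ with the following properties.
\begin{itemize}
\item[(i)] The two arcs that remain after $x$ and $y$ are removed lie in different components of $H(\eta)$.
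\item[(ii)] One of these arcs is contained in $W$.
\item[(iii)] If $H=\Gamma^o$, the cycle passes through $o$.
\end{itemize}
Let $B^H_{x,y}$ be the event that, in addition, $x$ and $y$ have degree two in $H(\eta+x+y)$.

\begin{lemma}\label{llinks}
For $H\in\{\Gamma,\Gamma^o\}$ we have $\int\BP(B^H_{x,y})\,\lambda^2(d(x,y))\le Kn$.
\end{lemma}

\begin{proof}
Let $\eta^+$ be the union of three independent Poisson processes with intensity measure $\lambda/2$. We call their points fixed, open and closed, respectively, and realize $\eta$ as the set of fixed and open points. A \emph{link} is an open or closed point that has exactly two neighbours in $H(\eta^+)$, such that each neighbour is a fixed point or $o$, and at least one neighbour is in $W$. The set of links is determined by $H(\eta^+)$ and the set of fixed points. By the Mecke equation, its expected size is at most $\frac94Mn$.

Condition on $H(\eta^+)$, on the set of fixed points and on the types of all points that are not links. The links are then independently open or closed with probability $1/2$. Define a graph $G$ as follows. Its vertices are the components that remain when the links are removed from $H(\eta)$. Each link is an edge of $G$, joining the components of its two neighbours. The open links form a bond percolation on $G$, whose clusters correspond to the components of $H(\eta)$. Let $Q$ be the number of ordered pairs of distinct closed links that join the same two distinct clusters. By \eqref{econtact}, $\BE Q\le Kn$.

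We now apply the Mecke equation to the closed points. Two added closed points $x,y$ form a pair counted by $Q$ if the following three events occur:
\begin{itemize}
\item the event $B^H_{x,y}$;
\item the points of $\eta$ adjacent to $x$ or $y$, of which there are at most four, are all fixed;
\item no other closed point is adjacent to $x$ or $y$.
\end{itemize}
Given the first event, the other two occur together with probability at least $2^{-4}e^{-M}$. Thus
$$
\BE Q\ge\frac14\cdot2^{-4}e^{-M}\int\BP(B^H_{x,y})\,\lambda^2(d(x,y)).\qedhere
$$
\end{proof}

\begin{lemma}\label{lsurgery}
For $H\in\{\Gamma,\Gamma^o\}$, $q\in\N$ and distinct $x,y\in\bX$, we have $\BE[\I_{A^H_{x,y}}L_{x,y}^q]\le K\BP(B^H_{x,y})$.
\end{lemma}

\begin{proof}
The contribution of $\zeta\setminus\eta$ to $L_{x,y}$ is a sum of two Poisson variables with means at most $3M$, and it is independent of $\Gamma(\eta+x+y)$. It therefore suffices to prove the inequality with the degrees taken in $\Gamma(\eta+x+y)$.

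On $A^H_{x,y}$ choose a cycle as in the definition, and delete the points of $\eta$ that are adjacent to $x$ or $y$ and are not on the cycle. Properties (i)--(iii) are preserved. The cycle is induced and contains $o$ if $H=\Gamma^o$, so $x$ and $y$ are left with degree two. Hence $B^H_{x,y}$ holds after the deletion. If $j$ points were deleted, then $1+\deg x+\deg y\le2j+5$ held before the deletion.

By the Mecke equation and \eqref{edeg}, the expected number of $j$-element sets of points of $\eta$, each adjacent to $x$ or $y$, whose deletion results in $B^H_{x,y}$ is at most $(2M)^j\BP(B^H_{x,y})/j!$. The assertion follows because $\sum_{j\ge0}(2j+5)^q(2M)^j/j!$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tsecond}]
Let $A^0_{x,y}$ be the event that $\dist(x,W)\le k$ and $\dist(x,y)\le k+1$ in $\Gamma(\zeta+x+y)$. We claim that
\begin{equation}\label{ecover}
\{\Delta^2_{x,y}F(\eta)\ne0\}\subset A^0_{x,y}\cup A^\Gamma_{x,y}\cup A^{\Gamma^o}_{x,y}.
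\end{equation}
Write $F=aF_1+F_0$, where $F_1$ counts the components contained in $W$ and $F_0$ is the sum of $\gamma_0$ over the components.

The functional $F_0$ is a sum over connected vertex sets $S$ that meet $W$ and have at most $k$ elements. The term belonging to $S$ has a vanishing second order difference unless each of $x$ and $y$ is in $S$ or adjacent to $S$. So $\Delta^2_{x,y}F_0\ne0$ implies $A^0_{x,y}$. If $x$ and $y$ are adjacent, then $\Delta^2_{x,y}F_1\ne0$ also implies $A^0_{x,y}$, by \eqref{efirst}.

Suppose that $x$ and $y$ are not adjacent. The number of components of $\Gamma^o(\chi)$ is $F_1(\chi)+1$. Thus $\Delta_xF_1(\chi)$ is one minus the number of components of $\Gamma^o(\chi)$ adjacent to $x$. It follows that $\Delta^2_{x,y}F_1(\eta)=\max\{j-1,0\}$, where $j$ is the number of components of $\Gamma^o(\eta)$ adjacent to both $x$ and $y$. If $j\ge2$, choose two of these components. One of them does not contain $o$, and so it is contained in $W$. Shortest paths from $x$ to $y$ through the two components form an induced cycle. If this cycle passes through $o$, then $A^{\Gamma^o}_{x,y}$ occurs. Otherwise it is an induced cycle of $\Gamma(\eta+x+y)$ whose arcs lie in different components of $\Gamma(\eta)$, and $A^\Gamma_{x,y}$ occurs. This proves \eqref{ecover}.

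By \eqref{efirst} we have $|\Delta^2_{x,y}F(\eta)|\le2L_{x,y}$. It remains to bound the integral of $\BE[\I_AL_{x,y}^{q+1}]$ for each of the three events $A$ in \eqref{ecover}. For the last two this is done by Lemmas \ref{llinks} and \ref{lsurgery}.

On $A^0_{x,y}$ we count walks from $W$ via $x$ to $y$ that make excursions to neighbours at $x$ or at $y$, as in the proof of Lemma \ref{lwalk}. This shows that $L_{x,y}^{q+1}$ is at most $K$ times the number of walks of length at most $r:=2k+2q+3$ that start in $W$ and visit both $x$ and $y$. Each walk is counted for at most $(r+1)^2$ pairs. By the Mecke equation and Lemma \ref{lwalk}(a), the integral is at most $K\BE P_r\le Kn$.
\end{proof}

\section{Normal approximation}\label{secnormal}

We now state our general result, in which $\lambda$ is only required to be $\sigma$-finite. In this section $c$ and $K$ denote positive finite constants depending only on $M$, $k$ and $\delta$.

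\begin{theorem}\label{tgeneral}
Assume \eqref{edeg}, let $n=\lambda(W)\in[1,\infty)$, and let $\gamma$ be admissible. Suppose that for some $\delta>0$
\begin{equation}\label{enondeg}
\BE\sum_{S:\ |S|\le k}\gamma(S)^2\ge\delta n,
\end{equation}
where $S$ runs through the components of $\Gamma(\eta)$. Then $cn\le\V F\le Kn$ and
$$
d_K(\widehat F,N)+d_1(\widehat F,N)\le Kn^{-1/2}.
$$
If $\gamma$ is integer-valued, then \eqref{emain} and \eqref{elocal} hold.
\end{theorem}

The proof rests on an approximate differential equation for $\psi(t):=\BE e^{it(F-\BE F)}$. We write $\sigma^2:=\V F$ and
$$
\omega(t):=(1+nt^2)^{-2}.
$$
Note that $n^{-2}\le K\omega(t)$ for $|t|\le\pi$.

\begin{proposition}\label{pode}
Under the assumptions of Theorem \ref{tgeneral} we have $cn\le\sigma^2\le Kn$ and
$$
|\psi'(t)+\sigma^2t\psi(t)|\le Knt^2\omega(t),\quad|t|\le\pi.
$$
\end{proposition}

The factor $\omega(t)$ comes from the following lemma. Let $\mathcal F_{x,y}$ be the $\sigma$-field generated by $\Gamma(\zeta+x+y)$ and the labels of all points in the components of $x$ and $y$ in this graph. Since $F$ is additive over components, the differences $\Delta_xF$, $\Delta_yF$ and $\Delta^2_{x,y}F$, evaluated at any quarter, are $\mathcal F_{x,y}$-measurable. For a single added point we define $\mathcal F_x$ in the same way and put $L_x:=1+\deg x$.

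\begin{lemma}\label{lsmooth}
Let the assumptions of Theorem \ref{tgeneral} hold and let $\lambda(\bX)<\infty$. Then $\sigma^2\ge cn$. Moreover, there is an event $\mathcal B$, determined by $\Gamma(\zeta)$, such that $\BP(\mathcal B)\le Kn^{-6}$ and
$$
\big|\BE[e^{itF(\eta')}\mid\mathcal F_{x,y}]\big|\le K\omega(t)L_{x,y}^2+\I_{\mathcal B},\quad|t|\le\pi,
$$
for every quarter $\eta'$. The same inequality holds with $\mathcal F_x$ and $L_x$.
\end{lemma}

\begin{proof}
Let $J$ be the sum of $\gamma(S)^2$ over the components $S$ of $\Gamma(\zeta)$ with $|S|\le k$. Given $\Gamma(\eta)$, each of its components with at most $k$ vertices is also a component of $\Gamma(\zeta)$ with probability at least $e^{-3kM}$. Hence $\BE J\ge e^{-3kM}\delta n$. The function $S\mapsto\gamma(S)^2\I\{|S|\le k\}$ is admissible, so Lemma \ref{lmom}, applied to the measure $4\lambda$, gives $\BE(J-\BE J)^{12}\le Kn^6$. By Markov's inequality, the event $\mathcal B:=\{J<\BE J/2\}$ has probability at most $Kn^{-6}$.

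Given $\Gamma(\zeta)$, the variable $F(\eta')$ is the sum of the independent variables $\xi_S:=F(\eta'\cap S)$, where $S$ runs through the components of $\Gamma(\zeta)$. If $|S|\le k$, then each of the events $\eta'\cap S=\emptyset$ and $S\subset\eta'$ has conditional probability at least $4^{-k}$. On these events $\xi_S$ equals $0$ and $\gamma(S)$, respectively. Comparing $\xi_S$ with an independent copy, we see that its conditional variance is at least $16^{-k}\gamma(S)^2$. This gives $\sigma^2\ge16^{-k}\BE J\ge cn$. In the same way, for $|t|\le\pi$,
$$
\big|\BE[e^{it\xi_S}\mid\Gamma(\zeta)]\big|^2\le1-2\cdot16^{-k}\big(1-\cos(t\gamma(S))\big)\le\exp\big(-ct^2\gamma(S)^2\big).
$$
At most $L_{x,y}$ components of $\Gamma(\zeta)$ are adjacent to $x$ or $y$. Given $\mathcal F_{x,y}$, the labels in the other components are still i.i.d.\ with their original law. Therefore
$$
\big|\BE[e^{itF(\eta')}\mid\mathcal F_{x,y}]\big|\le\exp\big(-ct^2\max\{J-L_{x,y},0\}\big)\le e^{-ct^2J/2}+\I\{2L_{x,y}>J\}.
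$$
Outside $\mathcal B$ we have $J\ge cn$. There the first summand is at most $K\omega(t)$, and the second is at most $KL_{x,y}^2n^{-2}\le KL_{x,y}^2\omega(t)$. The proof for one point is the same.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pode}]
Assume first that $\lambda(\bX)<\infty$. The variance bounds are contained in Lemmas \ref{lmom} and \ref{lsmooth}. Let $|t|\le\pi$ and put $Z_{x,u}:=\Delta_xF(\eta)\Delta_xF(\eta_u)$. Lemma \ref{lcov} gives $\sigma^2=\int_0^1\int\BE Z_{x,u}\,\lambda(dx)\,du$ and
$$
\psi'(t)=ie^{-it\BE F}\Cov(e^{itF},F)=ie^{-it\BE F}\int_0^1\!\int\BE\big[e^{itF}\big(e^{it\Delta_xF(\eta)}-1\big)\Delta_xF(\eta_u)\big]\,\lambda(dx)\,du.
$$
Consequently $|\psi'(t)+\sigma^2t\psi(t)|\le\int_0^1(R_1(u)+|t|R_2(u))\,du$, where
\begin{align*}
R_1(u)&:=\int\big|\BE\big[e^{itF}\big(e^{it\Delta_xF(\eta)}-1-it\Delta_xF(\eta)\big)\Delta_xF(\eta_u)\big]\big|\,\lambda(dx),\\
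R_2(u)&:=\int\big|\Cov(Z_{x,u},e^{itF})\big|\,\lambda(dx).
\end{align*}
In $R_1(u)$ we condition on $\mathcal F_x$. By \eqref{efirst}, Lemmas \ref{lsmooth} and \ref{lwalk} and the Cauchy--Schwarz inequality,
$$
R_1(u)\le t^2\big(K\omega(t)\BE T_{1,5}+\BE[T_{1,3}\I_{\mathcal B}]\big)\le Knt^2\big(\omega(t)+n^{-3}\big)\le Knt^2\omega(t).
$$

To bound $R_2(u)$, fix $x$ and $u$. Mark each point of $\chi:=\eta\cup\eta_u$ with two pieces of information: to which of $\eta$ and $\eta_u$ it belongs, and whether it is adjacent to $x$. The result is a Poisson process on a product space, and $Z_{x,u}$ and $e^{itF}$ are functions of the RCM over this process. We apply Lemma \ref{lcov} to this RCM, with interpolation parameter $v$. Let $\eta'$ consist of the points of the second process $\chi_v$ whose mark indicates membership in $\eta$.

An added point $y$ changes $e^{itF}$ only if its mark assigns it to both $\eta$ and $\eta_u$, or to $\eta$ alone. These two cases have intensity measures $u\lambda$ and $(1-u)\lambda$. Hence
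\begin{equation}\label{ecovtwo}
\Cov(Z_{x,u},e^{itF})=\int_0^1\!\int\BE\big[U_{x,y}\big(e^{it\Delta_yF(\eta')}-1\big)e^{itF(\eta')}\big]\,\lambda(dy)\,dv,
\end{equation}
where
$$
U_{x,y}:=u\big(\Delta_xF(\eta+y)\Delta_xF(\eta_u+y)-Z_{x,u}\big)+(1-u)\Delta^2_{x,y}F(\eta)\,\Delta_xF(\eta_u).
$$
The union $\chi\cup\chi_v$ has intensity measure $(2-u)(2-v)\lambda\le4\lambda$. After adding independent points, we can thus regard $\eta$, $\eta_u$ and $\eta'$ as quarters of $\zeta$, with a label distribution that depends only on $u$ and $v$. The variable $U_{x,y}$ is $\mathcal F_{x,y}$-measurable, and \eqref{efirst} gives
$$
|U_{x,y}|\le L_{x,y}\big(|\Delta^2_{x,y}F(\eta)|+|\Delta^2_{x,y}F(\eta_u)|\big)\qquad\text{and}\qquad|U_{x,y}|\le2w_x^2.
$$
Also $|e^{it\Delta_yF(\eta')}-1|\le|t|w_y\le|t|L_{x,y}$. We condition on $\mathcal F_{x,y}$ in \eqref{ecovtwo} and use Lemma \ref{lsmooth}. The modulus of the expectation in \eqref{ecovtwo} is then at most
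$$
K|t|\omega(t)\,\BE\big[\big(|\Delta^2_{x,y}F(\eta)|+|\Delta^2_{x,y}F(\eta_u)|\big)L_{x,y}^4\big]+2|t|\,\BE\big[w_x^2w_y\I_{\mathcal B}\big].
$$
By Theorem \ref{tsecond}, the integral of the first term over $x$ and $y$ is at most $Kn|t|\omega(t)$. Since $w_y\le w_y^2$, the integral of the second term is at most
$$
2|t|\,\BE[T_{2,2}\I_{\mathcal B}]\le K|t|\,n^2n^{-3}\le Kn|t|\omega(t).
$$
Thus $R_2(u)\le Kn|t|\omega(t)$, and the proposition is proved for finite $\lambda$.

In the general case choose sets $\bX_j\uparrow\bX$ of finite measure that contain $W$, and put $F^{(j)}:=F(\eta\cap\bX_j)$. By \eqref{edeg}, almost surely only finitely many vertices are within graph distance $k$ of $W$. As soon as $\bX_j$ contains them, $F^{(j)}=F$. Since $|F^{(j)}|\le\eta(W)$, we get $F^{(j)}\to F$ in $L^2(\BP)$. The same argument shows that \eqref{enondeg} holds for $\eta\cap\bX_j$, with $\delta/2$ in place of $\delta$, for all large $j$. The bounds for $F^{(j)}$ are uniform in $j$ and pass to the limit.
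\end{proof}

\begin{proof}[Proof of Theorem \ref{tgeneral}]
Let $T:=\pi\sigma$, so that $c\sqrt n\le T\le K\sqrt n$, and let $r(t):=\BE e^{it\widehat F}-e^{-t^2/2}$. Then $r(0)=0$, and Proposition \ref{pode} shows that
$$
|r'(t)+tr(t)|\le Kn^{-1/2}t^2(1+t^2)^{-2},\quad|t|\le T.
$$
Integrating $(e^{t^2/2}r(t))'$ gives
$$
|r(t)|\le Kn^{-1/2}\int_0^{|t|}\frac{s^2}{(1+s^2)^2}\,e^{(s^2-t^2)/2}\,ds.
$$
For $|t|>1$ we split this integral at $|t|/2$. It follows that
\begin{equation}\label{er}
|r(t)|\le\frac{K}{\sqrt n}\,\frac{|t|^3}{(1+t^2)^3}\qquad\text{and}\qquad|r'(t)|\le\frac{K}{\sqrt n}\,\frac{t^2}{(1+t^2)^2},\qquad|t|\le T.
\end{equation}
Esseen's smoothing inequality \cite[Section XVI.3]{Feller} now yields
$$
d_K(\widehat F,N)\le\frac1\pi\int_{-T}^T\frac{|r(t)|}{|t|}\,dt+\frac{24}{\pi\sqrt{2\pi}\,T}\le Kn^{-1/2}.
$$

For the Wasserstein distance, let $\Theta$ be independent of $F$ and $N$, with a density proportional to $(\sin(z/4)/z)^4$. It has a finite variance, and its characteristic function $\theta$ vanishes outside $[-1,1]$. Let $\Lambda$ be the difference of the distribution functions of $\widehat F+\Theta/T$ and $N+\Theta/T$. Then
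$$
d_1(\widehat F,N)\le2\BE|\Theta|/T+\|\Lambda\|_{L^1}.
$$
The Fourier transform of $\Lambda$ is $\tilde\Lambda(t)=ir(t)\theta(t/T)/t$. By the Cauchy--Schwarz inequality, Plancherel's theorem and \eqref{er},
$$
\|\Lambda\|_{L^1}\le K\big(\|\tilde\Lambda\|_{L^2}+\|\tilde\Lambda'\|_{L^2}\big)\le Kn^{-1/2}.
$$

Finally, let $\gamma$ be integer-valued. For $j\in\Z$ and $z:=(j-\BE F)/\sigma$, Fourier inversion and \eqref{er} give
$$
\Big|\sigma\BP(F=j)-\frac{e^{-z^2/2}}{\sqrt{2\pi}}\Big|\le\frac1{2\pi}\int_{-T}^T|r(t)|\,dt+\frac1{2\pi}\int_{|t|>T}e^{-t^2/2}\,dt\le Kn^{-1/2}.
$$
This proves \eqref{elocal}.

For the lower bounds, note that $\widehat F$ takes its values in a lattice of span $1/\sigma\le K$. Its distribution function is constant on an open interval of length $1/\sigma$ contained in $[-1/\sigma,1/\sigma]$. The normal distribution function increases by at least $c/\sigma$ on this interval, so $d_K(\widehat F,N)\ge c/\sigma$. The distance $h$ to the lattice is a $1$-Lipschitz function with $\BE h(\widehat F)=0$ and $\BE h(N)\ge c/\sigma$, so $d_1(\widehat F,N)\ge c/\sigma$. Since $\sigma^2\le Kn$, this completes the proof of \eqref{emain}.
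\end{proof}

\section{Component counts in the stationary model}\label{secstat}

Let $\bX=\R^d$ and $\lambda=\beta\lambda_d$, and let the connection function be $(x,y)\mapsto\varphi(x-y)$, with $\varphi$ as in \eqref{eint}. Then \eqref{edeg} holds with $M=\beta m_\varphi$, and only \eqref{enondeg} needs to be checked. We write $\min$ for the lexicographic minimum.

\begin{proof}[Proof of Theorems \ref{t1}, \ref{t2} and \ref{t3}]
For $\bar\eta(W)$ take $\gamma(S)=\I\{S\subset W\}$, which is admissible with $k=1$. The left-hand side of \eqref{enondeg} is the expected number of isolated vertices in $W$, which equals $e^{-M}n$.

For $\eta_k(W)$ take $\gamma(S)=\I\{|S|=k,\ \min S\in W\}$. Given points $x_1,\ldots,x_k$ form a connected graph with probability at least $\prod_{i<k}\varphi(x_{i+1}-x_i)$. Independently of this, they have no neighbour in $\eta$ with probability at least $e^{-kM}$. By the Mecke equation and translation invariance,
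$$
\BE\eta_k(W)\ge\frac{\beta^ke^{-kM}}{k!}\int\I\{\min\{x_1,\ldots,x_k\}\in W\}\prod_{i=1}^{k-1}\varphi(x_{i+1}-x_i)\,d(x_1,\ldots,x_k)=\frac{M^{k-1}e^{-kM}}{k!}\,n.
$$
In both cases $\gamma$ is integer-valued, and \eqref{enondeg} holds with a $\delta$ that depends only on $k$ and $M$. All assertions follow from Theorem \ref{tgeneral}.
\end{proof}

The decay condition can likewise be removed from the finer results in \cite[Section 8]{LNS}. For a finite connected graph $G$, let $\eta_G(W)$ be the number of components isomorphic to $G$ whose lexicographic minimum lies in $W$.

\begin{corollary}
Assume \eqref{eint}. Let $G_1,\ldots,G_m$ be pairwise non-isomorphic finite connected graphs, each of which occurs as a component of $\Gamma(\eta)$ with positive probability, and let $(a_1,\ldots,a_m)\in\R^m\setminus\{0\}$. Then there is a $K<\infty$ such that $F=\sum_{i=1}^ma_i\eta_{G_i}(W)$ satisfies
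$$
d_K(\widehat F,N)+d_1(\widehat F,N)\le K\lambda_d(W)^{-1/2}
$$
for all Borel sets $W$ with $1\le\beta\lambda_d(W)<\infty$.
\end{corollary}

\begin{proof}
We may assume that $\max_i|a_i|=1$. The function $\gamma(S)=\sum_ia_i\I\{S\simeq G_i,\ \min S\in W\}$ is admissible with $k=\max_i|G_i|$. By stationarity, $\BE\eta_{G_i}(W)=\delta_i\beta\lambda_d(W)$ with constants $\delta_i>0$. So \eqref{enondeg} holds with $\delta=\sum_ia_i^2\delta_i$, and Theorem \ref{tgeneral} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKN} M.~Aizenman, H.~Kesten and C.~M.~Newman. Uniqueness of the infinite cluster and continuity of connectivity functions for short and long range percolation. \emph{Comm. Math. Phys.} 111 (1987), 505--531.

\bibitem{BrugMeester} T.~van de Brug and R.~Meester. On central limit theorems in the random connection model. \emph{Physica A} 332 (2004), 263--278.

\bibitem{Burkholder} D.~L.~Burkholder. Distribution function inequalities for martingales. \emph{Ann. Probab.} 1 (1973), 19--42.

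\bibitem{CanTrinh} V.~H.~Can and K.~D.~Trinh. Random connection models in the thermodynamic regime: central limit theorems for add-one cost stabilizing functionals. \emph{Electron. J. Probab.} 27 (2022). arXiv:2004.06313.

\bibitem{ChatterjeeSen} S.~Chatterjee and S.~Sen. Minimal spanning trees and Stein's method. \emph{Ann. Appl. Probab.} 27 (2017), 1588--1645.

\bibitem{ChebuninLast} M.~Chebunin and G.~Last. On the uniqueness of the infinite cluster and the cluster density in the Poisson driven random connection model. arXiv:2403.17762.

\bibitem{DKL} E.~A.~Dinitz, A.~V.~Karzanov and M.~V.~Lomonosov. On the structure of a family of minimal weighted cuts in a graph. In \emph{Studies in Discrete Optimization}, Nauka, Moscow, 1976, 290--306.

\bibitem{Feller} W.~Feller. \emph{An Introduction to Probability Theory and Its Applications, Vol.~II}. Second edition, Wiley, 1971.

\bibitem{GGR} A.~Gandolfi, G.~Grimmett and L.~Russo. On the uniqueness of the infinite cluster in the percolation model. \emph{Comm. Math. Phys.} 114 (1988), 549--552.

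\bibitem{Hutchcroft} T.~Hutchcroft. Locality of the critical probability for transitive graphs of exponential growth. \emph{Ann. Probab.} 48 (2020), 1352--1371.

\bibitem{LPY} R.~Lachi\`eze-Rey, G.~Peccati and X.~Yang. Quantitative two-scale stabilization on the Poisson space. \emph{Ann. Appl. Probab.} 32 (2022). arXiv:2010.13362.

\bibitem{LNS} G.~Last, F.~Nestmann and M.~Schulte. The random connection model and functions of edge-marked Poisson processes: second order properties and normal approximation. \emph{Ann. Appl. Probab.} 31 (2021), 128--168. Section and theorem numbers refer to arXiv:1808.01203.

\bibitem{LPS} G.~Last, G.~Peccati and M.~Schulte. Normal approximation on Poisson spaces: Mehler's formula, second order Poincar\'e inequalities and stabilization. \emph{Probab. Theory Related Fields} 165 (2016), 667--723.

\bibitem{LastPenrose} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2018.

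\bibitem{MeesterRoy} R.~Meester and R.~Roy. \emph{Continuum Percolation}. Cambridge University Press, 1996.

\bibitem{Penrose91} M.~D.~Penrose. On a continuum percolation model. \emph{Adv. in Appl. Probab.} 23 (1991), 536--556.

\bibitem{Penrose03} M.~Penrose. \emph{Random Geometric Graphs}. Oxford University Press, 2003.

\bibitem{PenrosePeres} M.~D.~Penrose and Y.~Peres. Local central limit theorems in stochastic geometry. \emph{Electron. J. Probab.} 16 (2011), 2509--2544.

\bibitem{Tikhomirov} A.~N.~Tikhomirov. On the convergence rate in the central limit theorem for weakly dependent random variables. \emph{Theory Probab. Appl.} 25 (1980), 790--809.

\bibitem{Zhang} Y.~Zhang. A martingale approach in the study of percolation clusters on the $\Z^d$ lattice. \emph{J. Theoret. Probab.} 14 (2001), 165--187.

\end{thebibliography}

\end{document}
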